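\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\pa}{\partial_a}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Nonlinear Geostrophic Adjustment]{Geostrophic Adjustment of Entropy Solutions\\ to Rotating Shallow Water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossby's adjustment problem is studied for the one-dimensional rotating shallow water system near a balanced jet of arbitrary strength and shape. The initial imbalance is small in $L^2\cap L^\infty$, and may be discontinuous and of unbounded variation. A global entropy solution with uniform local bounds on the total variation is constructed by front tracking. A space-time estimate which holds across shocks then shows that the solution converges, on every bounded interval, to the balanced state with the same potential vorticity.
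\end{abstract}

\maketitle

\section{Introduction}

In the Lagrangian mass coordinate $a\in\R$, and with the Coriolis parameter scaled to one, the one-dimensional rotating shallow water system reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt J-\pa u=0,\\
&\pt u+\pa P(J)=v,\\
&\pt v+u=0,\\
&t=0:\ (J,u,v)=(J_0,u_0,v_0).
\end{aligned}\right.
\end{equation}
Here $1/J$ is the depth, $u$ and $v$ are the velocities across and along the front, and $P(J)=1/(2J^2)$. Any smooth $P$ on $(0,\infty)$ with $P'<0<P''$ is allowed below. The potential vorticity $J+\pa v$ does not depend on time, even in the presence of shocks.

A \emph{balanced state} is a steady solution $(J_*,0,v_*)$, so that $\pa P(J_*)=v_*$. It is assumed that, for some $B\ge1$ which may be arbitrarily large,
\begin{equation}\label{jet}
B^{-1}\le J_*\le B,\qquad \|v_*\|_{L^1(\R)}\le B,\qquad \sup_a\TV(v_*;[a,a+1])\le B.
\end{equation}
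No symmetry or monotonicity is imposed, and $v_*$ may have jumps. Data with the same potential vorticity and a finite energy of imbalance take the form
\begin{equation}\label{data}
J_0=J_*+Y_0',\qquad v_0=v_*-Y_0,\qquad E_0:=\|Y_0\|_{H^1}^2+\|u_0\|_{L^2}^2<\infty .
\end{equation}
The function $Y=v_*-v$ is the displacement of a fluid column from its balanced position.

The adjustment problem goes back to C.-G.~Rossby \cite{Rossby}. It asks whether an unbalanced flow sheds its excess energy and settles to the balanced state selected by its potential vorticity. The linear theory is classical, see \cite{Gill}. For the nonlinear system, V.~Zeitlin, S.B.~Medvedev and R.~Plougonven \cite{ZMP} studied the existence and uniqueness of the adjusted state, the linear waves around it, and wave breaking. The computations in \cite{KP,BLZ} show that the flow approaches this state while emitting bores. On the rigorous side, B.~Cheng, P.~Qu and C.~Xie \cite{CQX} proved that classical solutions can break down for data with arbitrarily small gradient and energy. Using \cite{Delort}, they also obtained global classical solutions when the potential vorticity is constant and the data are compactly supported and small in a high Sobolev norm. See \cite{GHZ} for the related Euler--Poisson system and \cite{BDGM} for other results on the Cauchy problem. To our knowledge, the literature contains no proof of adjustment for solutions with shocks.

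There are two obstacles. First, the Coriolis force creates variation and dissipates nothing, so there is no decreasing Glimm functional \cite{Glimm}. The decay theory of J.~Glimm and P.D.~Lax \cite{GL}, revisited in \cite{BCM}, concerns systems without source near a constant state; see \cite{GG,HJ} for extensions to balance laws. Second, $Y$ solves a one-dimensional quasilinear Klein--Gordon equation with a quadratic nonlinearity and variable coefficients. Its linearization has a resonance at the bottom of the spectrum, namely the inertial oscillation $Y=\cos t$. Methods based on normal forms need smooth solutions, while virial arguments such as \cite{KMM} remove the resonance by a parity assumption.

Since shocks form, the problem has to be posed for weak solutions. Set
\[
c=\sqrt{-P'},\qquad e'=-P,\qquad \theta_B=c(2B).
\]
An \emph{entropy solution} is a bounded distributional solution $(J,u,v)\in C([0,\infty);L^1_{\rm loc})$ of \eqref{sys}, with $(2B)^{-1}\le J\le2B$, such that
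\begin{equation}\label{ent}
\pt\Big(\frac{u^2}2+e(J)+\theta uJ\Big)+\pa\Big(uP(J)+\theta\big(e(J)+JP(J)-\frac{u^2}2\big)\Big)\le v(u+\theta J)
\end{equation}
for $\theta=\pm\theta_B$. Both entropies are convex in the given range of $J$, and their average is the mechanical energy. Hence every solution which satisfies all convex entropy inequalities in this range is included. For the passage to Eulerian coordinates one may refer to \cite{Wagner}.

The main results are the following.

\begin{thm}\label{thm1}
For every $B\ge1$ and $\delta_0>0$ there are $\varepsilon,M>0$ with the following property. If \eqref{jet}--\eqref{data} hold and
\begin{equation}\label{small}
\|Y_0\|_{H^1\cap W^{1,\infty}}+\|u_0\|_{L^2\cap L^\infty}\le\varepsilon,
\end{equation}
then \eqref{sys} has a global entropy solution such that, for all $t>0$,
\begin{equation}\label{unif}
\|(J-J_*,u,v-v_*)(t)\|_{L^\infty}\le\delta_0,\qquad
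\sup_a\TV\big((J,u,v)(t);[a,a+1]\big)\le M\Big(1+\frac1t\Big).
\end{equation}
This solution adjusts to $(J_*,0,v_*)$, in the sense of \eqref{kato} and \eqref{conv} below.
\end{thm}

\begin{thm}\label{thm2}
There are $\varepsilon_0,C>0$, depending only on $P$ and $B$, with the following property. Assume \eqref{jet}--\eqref{data}, and let $(J,u,v)$ be any global entropy solution whose amplitude $A=\|J-J_*\|_{L^\infty_{t,a}}$ satisfies
\begin{equation}\label{cond}
A^2\log\big(1+E_0/A^2\big)\le\varepsilon_0 .
\end{equation}
Then
\begin{equation}\label{kato}
\esssup_{a\in\R}\int_0^\infty|J(t,a)-J_*(a)|^2\rmd t\le CE_0,
\end{equation}
and for every $R>0$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\Big(\|(J-J_*,u)(t)\|_{L^2(-R,R)}+\|(v-v_*)(t)\|_{L^\infty(-R,R)}\Big)=0 .
\end{equation}
\end{thm}

Condition \eqref{cond} holds for every amplitude if $E_0\le\varepsilon_0$. For small amplitude it allows exponentially large energy. The adjusted state need not be known in advance, as the next statement shows.

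\begin{cor}
Let $(\bar J,0,\bar v)$ be a balanced state satisfying \eqref{jet}. Let $J_0=\bar J+\varphi$ and $v_0=\bar v+\psi$, with $\sup_a\TV(\psi;[a,a+1])\le B$. Suppose that
\[
\|\varphi\|_{L^1\cap L^\infty}+\|\psi\|_{L^1\cap L^\infty}+\|u_0\|_{L^2\cap L^\infty}
\]
is small enough, depending only on $P$ and $B$. Then exactly one balanced state with $J_*$ and $1/J_*$ bounded has the potential vorticity $J_0+v_0'$, and \eqref{sys} has a global entropy solution which adjusts to it.
\end{cor}

In particular, this covers the two classical examples at small amplitude: Rossby's current, where $v_0$ is a multiple of the indicator function of an interval, and Gill's dam break, where $J_0$ is a step. For the latter, take for $P(\bar J)$ a smooth transition between the two pressures.

The proof runs as follows. On a window of small size $\tau$, the jet is almost constant and the Coriolis force creates a variation of order $\tau$. Over the same time, genuine nonlinearity spreads the rarefactions until their density is at most $C/\tau$, whatever it was before. This restores the bound on the variation, and together with the energy inequality it restores the bound on the amplitude, so the step can be repeated. Playing the Glimm--Lax decay against the growth caused by a source is a technique used by P.~Qu and Z.~Xin \cite{QX} for weakly nonlinear gas dynamics. Energy and gradient bounds are combined for classical solutions of \eqref{sys} in \cite{CQX}.

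For the convergence, the balance law of the entropy $uJ$ is integrated in $t$ and read as an evolution equation in $a$. This exchange of variables is familiar for linear waves with BV coefficients \cite{FZ}. The contribution of the shocks is bounded by the energy which they dissipate. The resulting flux is positive except at time frequencies below the inertial one. At those frequencies the equation is elliptic in $a$, and the negative part turns out to be quadratic in the quantity to be estimated. This gives \eqref{kato}, a nonlinear counterpart of the smoothing estimates in \cite{KPV}.

\begin{rem}
The jet may be large, but the existence theorem requires a small imbalance. General large imbalances are not treated, and uniqueness of the solution is not claimed.
\end{rem}

Section 2 describes the approximate scheme. Section 3 bounds the growth of the waves over one time step. Section 4 proves the decay of the rarefactions and the global existence, and Section 5 proves Theorem \ref{thm2}. Appendix A contains the local facts on the scheme, and Appendix B proves the Corollary.

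Throughout, $C$ depends only on $P$ and $B$, while $C_V$ may also depend on a parameter $V$. Set $\Lambda=1+c(1/(2B))$. By \eqref{jet},
\begin{equation}\label{coef}
\|v_*\|_{L^\infty}+\|J_*'\|_{L^\infty}+\|J_*'\|_{L^1}\le C .
\end{equation}

\section{An Approximate Scheme}

The scheme combines front tracking \cite{Bressan} with fractional steps \cite{DH}. The Riemann invariants of the first two equations are
\[
w_1=u+\int_1^Jc,\qquad w_2=u-\int_1^Jc .
\]
The corresponding speeds $-c(J)$ and $c(J)$ are strictly increasing in $w_1$ and $w_2$ respectively. Write $[\,\cdot\,]$ for the right value minus the left value. The \emph{strength} of an $i$-wave is $\sigma=[w_i]$, which is positive for a rarefaction and negative for a shock. Across this wave the other invariant jumps by $\zeta_i(\sigma,J_-)$, where $J_-$ is the left value of $J$. This jump is zero for $\sigma\ge0$, and is $\sigma^3$ times a smooth function for $\sigma\le0$.

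The scheme is run on one time interval $[0,\tau]$, for data of the form \eqref{data} such that
\begin{equation}\label{hyp}
\|(Y_0,Y_0',u_0)\|_{L^\infty}\le\delta,\qquad 0<\tau\le\delta^2,\qquad
\TV((J_0,u_0);I)\le V\ \text{ if }|I|\le5\Lambda\tau .
\end{equation}
Here $V\ge1$ is fixed and $\delta$ is small. For large $N$, sample $(J_0,u_0,v_0)$ on a grid of mesh $1/N$ in $[-N,N]$ and extend by constants. This gives piecewise constant data with $N_0\le CN^2$ jumps. Set $\nu=N^{-3}$ and $h=\tau/N$. The approximate solution $(J^N,u^N,v^N)$ is defined by the following rules.

\begin{enumerate}
\item Every jump of $(J^N,u^N)$ is resolved by the Riemann solution of the first two equations of \eqref{sys} without source. A shock is kept as one front. At $t=0$, every rarefaction is \emph{cut} into fronts of strength $\nu$, followed on the right by one of strength at most $\nu$. At later times a rarefaction is cut in this way only if its strength exceeds $2\nu$.
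\item The speed of a shock front is within $\nu$ of its Rankine--Hugoniot speed. The speed of a rarefaction front lies strictly between the characteristic speeds on its two sides.
\item At the times $(n-\frac12)h$, $1\le n\le N$, the pair $(u^N,v^N)$ is replaced by $(u^N+hv^N,v^N-hu^N)$. Between these times $v^N$ does not change.
\end{enumerate}
As usual, the freedom in rule (2) is used to ensure that only two fronts meet at a time, and that none meet at the times in rule (3) or at $t=\tau$. Rule (2) also shows that two rarefaction fronts of the same family never collide.

An \emph{event} is a collision, or the solution of one Riemann problem after a source step. Its \emph{defect} is
\[
d=\sum_{i=1,2}|\sigma_i^{\rm out}-\sigma_i^{\rm in}|,
\]
where $\sigma_i^{\rm in}$ and $\sigma_i^{\rm out}$ are the sums of the incoming and outgoing $i$-strengths. The next lemma is proved in Appendix A.

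\begin{lem}\label{lem:int}
Suppose that all strengths involved are at most a small number $m$ in absolute value. At a collision of two fronts of strengths $\alpha,\beta$, one has $d\le Cr$, where
\[
r=\begin{cases}m^2|\alpha\beta|&\text{for different families},\\
|\alpha\beta|(|\alpha|+|\beta|)&\text{for the same family}.\end{cases}
\]
At a source step, $d\le Ch|[v^N]|$, the jump being taken before the step.
\end{lem}

\begin{prop}\label{prop:cons}
Assume that the approximate solutions are defined on $[0,\tau]$, that $(2B)^{-1}\le J^N\le2B$, and that their sup norms and local total variations are bounded uniformly in $N$ and $t$. Then a subsequence converges in $L^1_{\rm loc}$, uniformly in $t$, to an entropy solution on $[0,\tau]$.
\end{prop}

\begin{proof}
Between the times $t$ and $t'$, the approximate solution changes by $O(|t-t'|+h)$ in $L^1_{\rm loc}$. Helly's theorem therefore gives a convergent subsequence.

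Each front satisfies the Rankine--Hugoniot relations up to $O(\nu|\sigma|)$. The source steps are Riemann sums for the source terms. Hence the limit solves \eqref{sys}.

For an exact shock of speed $\varsigma$, the relations $\varsigma[J]=-[u]$ and $\varsigma[u]=[P]$ show that the left side of \eqref{ent} has the density
\[
(\theta-\varsigma)\Big(\frac{P_++P_-}2[J]+[e]\Big)
\]
along the shock. Since $P$ is convex, the second factor has the sign of $[J]$, which is the sign of $\varsigma$. Since $|\varsigma|\ge\theta_B$, the density is nonpositive. The speed errors and the rarefaction fronts contribute $O(\nu|\sigma|)$ each. A source step changes the entropy by $hv^N(u^N+\theta J^N)+O(h^2)$. Thus \eqref{ent} holds in the limit.
\end{proof}

The energy inequality will be used in the following form. For an entropy solution, put
\begin{gather*}
s=J-J_*,\qquad S=P(J_*)-P(J),\qquad W=e(J)-e(J_*)+P(J_*)s,\\
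\eta=\tfrac12u^2+\tfrac12Y^2+W .
\end{gather*}
Then $S=\partial_sW$, and $W$, $sS-W$ and $S^2$ are all comparable to $s^2$. Conservation of potential vorticity and \eqref{sys} give
\begin{equation}\label{KG}
\pt Y=u,\qquad \pa Y=s,\qquad \pt u+Y=\pa S .
\end{equation}
Let $\mathcal D\ge0$ be the measure which equals the right side minus the left side of \eqref{ent} for $\theta=0$. Since $\pa P(J_*)=v_*$,
\[
\pt\eta-\pa(uS)=-\mathcal D,\qquad |uS|\le\Lambda\eta .
\]
Integration over trapezoids gives, for $0\le t'\le t$,
\begin{gather}
\int_{a_1}^{a_2}\eta(t)\rmd a\le\int_{a_1-\Lambda(t-t')}^{a_2+\Lambda(t-t')}\eta(t')\rmd a,\qquad
\int_\R\eta(t)\rmd a\le\int_\R\eta(0)\rmd a,\label{locen}\\
\sup_t\Big(\|(Y,s,u)(t)\|_{L^2}^2+\|Y(t)\|_{L^\infty}^2\Big)+\iint\mathcal D\le CE_0 .\label{globen}
\end{gather}
The bound on $\|Y\|_{L^\infty}$ follows from the embedding $H^1\subset L^\infty$.

\section{Growth Estimate}

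The estimates are made in the trapezoids with slices
\[
I_t=(a_0-2\Lambda\tau+\Lambda t,\ a_0+2\Lambda\tau-\Lambda t),\qquad 0\le t\le\tau,\quad a_0\in\R .
\]
For one such trapezoid, let $\Delta(t)$ be the sum of the defects of the events in it up to time $t$. Let $\bar w_i$ be the initial value of $w_i^N$ at the left end of $I_0$. The point of the next proposition is that $\Delta$ is much smaller than the amplitude, although $V$ is not small.

\begin{prop}\label{prop:growth}
For every $V\ge1$ there is $\delta_V>0$ such that, if \eqref{hyp} holds with $\delta\le\delta_V$ and $N$ is large, the scheme is defined on $[0,\tau]$ with finitely many events. In every trapezoid,
\begin{gather}
|w_i^N-\bar w_i|\le C\delta,\qquad \sum_{\text{fronts in }I_t}|\sigma|\le CV,\qquad |v^N|+\TV(v^N;I_t)\le C,\label{gr1}\\
\Delta(\tau)\le C_V\delta^2 .\label{gr2}
\end{gather}
\end{prop}

\begin{proof}
Let $m=C_1\delta$ and $V_1=C_1V$, with $C_1$ to be chosen. Form a list of fronts as follows. First come those which have left through the left side of the trapezoid, in the order of exit and with their strengths at exit. Then come the fronts in $I_t$, from left to right. Suppose that up to a given event, in every trapezoid,
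\begin{equation}\label{boot}
|w_1^N-\bar w_1|+|w_2^N-\bar w_2|\le\frac m4,\qquad \sum_{\rm list}|\sigma|\le V_1 .
\end{equation}
For small $\delta$, the values of $J^N$ then lie in $[(2B)^{-1},2B]$, all speeds are less than $\Lambda$ in absolute value, and no front enters a trapezoid. All strengths, including those leaving the given event, are at most $m$ in absolute value. It will be shown that \eqref{boot} persists after the event.

\emph{Source steps.} Initially $\TV(v^N;I_0)\le B+1$. Each source step adds at most $ChV_1$ to this variation, and at most $Ch$ to $|v^N|$. Since $\tau\le\delta^2$, the last bound in \eqref{gr1} follows. By Lemma \ref{lem:int}, the defects of all source steps add up to at most $C\tau$.

\emph{Collisions.} Let $g(\sigma)=4m^2|\sigma|-\max\{-\sigma,0\}^3$, and set
\[
\Upsilon(t)=m^2\sum_{(\alpha,\beta)}|\alpha\beta|+\sum_\sigma g(\sigma).
\]
The first sum runs over the pairs in $I_t$ which consist of a $2$-front to the left of a $1$-front. The second runs over all fronts in $I_t$. Then $0\le\Upsilon(0+)\le Cm^2V_1^2$. Exits decrease $\Upsilon$, and cuts do not change it.

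First compute the change of $\Upsilon$ at a collision as if its defect were zero, with $r$ as in Lemma \ref{lem:int}.
\begin{itemize}
\item If the families are different, $\Upsilon$ drops by $m^2|\alpha\beta|=r$.
\item If two shocks merge, the first sum is unchanged and the second drops by $3r$.
\item If a shock meets a rarefaction of its own family, the first sum does not increase. The second drops by at least $(8-3)m^2\min\{|\alpha|,|\beta|\}\ge r$.
\end{itemize}
At any event, a defect $d$ changes the result by at most $Cm^2V_1d$. Since $d\le Cr$ at a collision, $\Upsilon$ drops there by at least $r/2$ once $m^2V_1$ is small. Summing over all events gives
\begin{equation}\label{Delta}
\Delta(t)\le C(m^2V_1^2+\delta^2).
\end{equation}
The total strength of the list is at most $CV+\Delta(t)$.

\emph{Amplitude.} Let $\Gamma_i(t)$ be the largest absolute value of the sum of the $i$-strengths over an initial segment of the list. The sum of the jumps $|\zeta_j|$ over the list is at most $Cm^2V_1$. The initial oscillation on $I_0$ is at most $C\delta$, by \eqref{hyp} and \eqref{coef}. Hence $\Gamma_i(0+)\le C\delta+Cm^2V_1$.

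After an event, each partial sum is within $d$ of an old one, or lies between two such sums when a rarefaction is cut. Therefore $\Gamma_i(t)\le\Gamma_i(0+)+\Delta(t)$. Now follow $w_i^N$ up the left side of the trapezoid and then along $I_t$. It changes by a partial sum of $i$-strengths, by jumps $\zeta_j$, and by the source steps on the side. Thus
\[
|w_i^N-\bar w_i|\le\Gamma_i(t)+Cm^2V_1+C\tau\le C\delta+Cm^2V_1^2 .
\]
Choose $C_1$ large, depending only on $P$ and $B$, and then $\delta_V$ small. Both inequalities in \eqref{boot} are recovered. They hold at $t=0+$ for the same reason.

\emph{Number of events.} The sum $\sum\max\{\sigma-\nu,0\}$ over the fronts in $I_t$ vanishes at $t=0+$. It grows by at most $d$ at an event, and drops by more than $\nu$ at a cut. So there are at most $\Delta/\nu$ cuts in a trapezoid. Finitely many trapezoids cover all the fronts. By Lemma \ref{lem:fin} in Appendix A, the collisions cannot accumulate, and the scheme reaches $t=\tau$.
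\end{proof}

Propositions \ref{prop:cons} and \ref{prop:growth} give an entropy solution on $[0,\tau]$ such that
\begin{equation}\label{step}
\|(Y,s,u)(t)\|_{L^\infty}\le C\delta,\qquad \TV((J,u)(t);I)\le CV\ \text{ if }|I|\le\Lambda\tau .
\end{equation}
These bounds are worse than \eqref{hyp} by a fixed factor, so the step cannot yet be repeated.

\section{Decay of the Rarefaction Waves}

Let $\Pos(f;I)$ denote the positive variation of $f$ on $I$. The loss in \eqref{step} is made up by the following estimate, whose leading constant does not depend on $V$.

\begin{prop}\label{prop:decay}
For every open interval $I$ with $|I|\le2\Lambda\tau$, the solution constructed above satisfies
\begin{equation}\label{oleinik}
\Pos(w_i(\tau);I)\le C\frac{|I|}{\tau}+C_V\delta^2,\qquad i=1,2 .
\end{equation}
\end{prop}

By the symmetry $(a,u,v)\mapsto(-a,-u,-v)$, it suffices to treat $i=2$; for $i=1$ the only change is that the marks below pass to the pieces of strength $\nu$ of a $1$-rarefaction. Fix a trapezoid whose top contains $I$, and write $\Delta=\Delta(\tau)$. As in \cite{GL}, the rarefactions which come from the data are separated from those created later, and are then estimated by the width which they occupy.

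\subsection{Marked fronts}

\emph{Mark} all $2$-rarefaction fronts at $t=0+$. They form at most $N_0$ fans, one for each initial jump. When a marked front takes part in an event, its mark passes to the outgoing $2$-wave if this is a rarefaction, and is lost otherwise. If the outgoing rarefaction is cut, the mark passes to its leftmost piece, which has strength $\nu$. Since two rarefaction fronts never collide, the paths of the marks do not meet for $t>0$.

The \emph{weight} $p\le\nu$ of a marked front is the least strength which has occurred along its path. Unmarked fronts have weight zero. Consider the sum of $\sigma-p$ over the $2$-rarefaction fronts in $I_t$. Its terms are nonnegative, and it vanishes at $t=0+$.

At an event there is at most one incoming $2$-rarefaction front, say of strength $\sigma$ and weight $p$; put $\sigma=p=0$ if there is none. The outgoing $2$-strength satisfies $\sigma'\le\sigma+d$. If it is positive, the new weight is $\min\{p,\sigma'\}$, whether or not there is a cut. So the sum grows by at most $d$. Consequently, at $t=\tau$,
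\begin{equation}\label{marked}
\sum_{\text{$2$-rarefactions in }I}\sigma\le\sum_jp_j+\Delta,
\end{equation}
where $p_j$ is the total final weight of the marks from the $j$-th fan which end in $I$.

\subsection{Widening of the fans}

Fix $j$ with $p_j>0$. Let $x_j(t)\le y_j(t)$ be the leftmost and rightmost paths among the marks counted in $p_j$. If they coincide, then $p_j\le\nu$. Otherwise let $\Omega_j$ be the open region between them. The regions $\Omega_j$ are disjoint and lie in the trapezoid. Let $\Delta_j$ be the sum of the defects in $\Omega_j$, so that $\sum_j\Delta_j\le\Delta$.

At each time, the $2$-rarefactions in $\Omega_j$ have total strength at least $p_j-2\nu$. The $2$-shocks in $\Omega_j$ have total absolute strength at most $\Delta_j$. Indeed, there are none initially, and none can cross a boundary path or issue from it, since the mark on that path survives until time $\tau$.

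The width of $\Omega_j$ is measured with Lax's integrating factor \cite{Lax}:
\[
D_j(t)=\int_{x_j(t)}^{y_j(t)}c(J^N(t,a))^{-1/2}\rmd a .
\]
Source steps do not change $J^N$. Hence $D_j$ is continuous and piecewise linear, with $D_j(0)=0$. The speed of each boundary path is within $C\nu$ of the adjacent value of $c$. Let $\varsigma$ denote the speed of a front and $c_\pm$ the values of $c$ on its two sides. Away from the events,
\begin{equation}\label{width}
\dot D_j=\sum_{\text{fronts in }\Omega_j}\big([c^{1/2}]-\varsigma[c^{-1/2}]\big)+O(\nu)
=\sum_{\text{fronts in }\Omega_j}[c^{1/2}]\Big(1+\frac{\varsigma}{\sqrt{c_-c_+}}\Big)+O(\nu).
\end{equation}

For a $2$-front, the summand has the sign of $\sigma$ and is comparable to $\sigma$, by genuine nonlinearity. For a $1$-shock, both $-[P]/[J]$ and $c_-c_+$ equal $c(\frac{J_-+J_+}2)^2+O(\sigma^2)$. Hence every $1$-front has the speed
\[
\varsigma=-\sqrt{c_-c_+}+O(\sigma^2+\nu),
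\]
and its summand is $O((\delta^2+\nu)|\sigma|)$. It follows that
\[
p_j\le C\Big(\dot D_j+\Delta_j+\nu+(\delta^2+\nu)\sum_{\text{$1$-fronts in }\Omega_j}|\sigma|\Big).
\]
Average this over $[0,\tau]$ and sum over $j$. Since $\sum_jD_j(\tau)\le C|I|$, Proposition \ref{prop:growth} gives
\[
\sum_jp_j\le C\frac{|I|}\tau+C_V\delta^2+C(N_0+V)\nu .
\]
The $1$-shocks add at most $C_V\delta^2$ to the positive variation of $w_2^N$. Moreover $N_0\nu\to0$, and the positive variation is lower semicontinuous under $L^1$ convergence. Together with \eqref{marked}, this proves Proposition \ref{prop:decay}. \qed

\subsection{Global existence}

Take $\delta$ so small that $C_V\delta^2\le1$ in \eqref{oleinik} and that the oscillation of $w_i(\tau)$ on $I$ is at most $1$. The total variation is at most twice the positive variation plus the oscillation. Therefore
\begin{equation}\label{restore}
\TV((J,u)(\tau);I)\le C_2\qquad\text{if }|I|\le10\Lambda\tau,
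\end{equation}
with $C_2\ge1$ depending only on $P$ and $B$. Fix $V=C_2$, and assume \eqref{small} with $\varepsilon=\delta^4$.

For an integer $k\ge1$, set
\[
\tau_n=\min\{2^{n-k},1\}\,\delta^2,\qquad t_0=0,\qquad t_{n+1}=t_n+\tau_n .
\]
Mollify $(Y_0,u_0)$ at the scale $\tau_0$. The mollified data still satisfy \eqref{small}. On intervals of length $5\Lambda\tau_0$, the variation of $(J_0,u_0)$ is at most $C(\varepsilon+\tau_0)\le V$. So \eqref{hyp} holds with $\tau=\tau_0$.

Suppose that a solution has been constructed up to $t_n$, and that it satisfies \eqref{hyp} at that time with $\tau=\tau_n$. Extend it to $t_{n+1}$ by the scheme. Since $\tau_{n+1}\le2\tau_n$, the variation bound in \eqref{hyp} holds at $t_{n+1}$ by \eqref{restore}.

For the amplitude, let $f=w_i(t_{n+1})-w_i(J_*,0)$. By \eqref{oleinik} and \eqref{coef},
\[
f(b)-f(a)\le C\delta^2\qquad\text{if }0<b-a\le\delta^2\tau_n .
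\]
Averaging this inequality on the left and on the right of a point $b$ gives
\begin{equation}\label{sup}
|f(b)|\le C\delta^2+(\delta^2\tau_n)^{-1/2}\|f\|_{L^2(b-\tau_n,b+\tau_n)} .
\end{equation}
If $n\le k$, then $t_{n+1}\le2\tau_n$, and \eqref{locen} bounds the square of the last norm by $C\varepsilon^2\tau_n$. If $n>k$, then $\tau_n=\delta^2$, and \eqref{globen} bounds it by $C\varepsilon^2$. In both cases
\[
|f|\le C\delta^2+C\varepsilon\delta^{-2}\le C\delta^2 .
\]
Also $|Y|\le C\varepsilon$ by \eqref{globen}. For small $\delta$, condition \eqref{hyp} is thus restored at $t_{n+1}$, and the induction continues for all $n$.

For $t\in[t_n,t_{n+1}]$ one has $\tau_n\ge\min\{t/2,\delta^2\}$. Hence \eqref{step} and $\pa v=v_*'-s$ give \eqref{unif}, uniformly in $k$, provided that $C\delta\le\delta_0$.

Finally, let $k\to\infty$. By \eqref{unif} and the equations, a subsequence converges in $L^1_{\rm loc}$, locally uniformly for $t>0$. The limit satisfies \eqref{sys}, \eqref{ent} and \eqref{unif}. As $t\to0$, the triple $(Y,s,u)(t)$ converges weakly in $L^2$ to $(Y_0,Y_0',u_0)$. By \eqref{locen}, its energy $\int\eta(t)\rmd a$ does not exceed the initial one. Since $\eta$ is uniformly convex, the convergence is strong.

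This proves the existence part of Theorem \ref{thm1}. For small $\varepsilon$ one has $E_0\le\varepsilon_0$, so the rest of Theorem \ref{thm1} follows from Theorem \ref{thm2}.

\section{Convergence to the Balanced State}

In this section $(J,u,v)$ is an arbitrary global entropy solution with data \eqref{data}. If $A=0$, then $Y=0$ and there is nothing to prove, so let $A>0$. Set
\[
K(T)=\esssup_a\int_0^Ts^2(t,a)\rmd t .
\]
This function is Lipschitz continuous, and $K(0)=0$.

\begin{prop}\label{prop:kato}
There is $C_0\ge1$, depending only on $P$ and $B$, such that for all $T>0$,
\begin{equation}\label{K}
K(T)\le C_0\Big(E_0+A^2K(T)\log\big(1+K(T)/A^2\big)\Big).
\end{equation}
\end{prop}

The proof is given in the next two subsections. Write
\[
c_*=c(J_*),\qquad S=c_*^2s+Q,\qquad |Q|\le Cs^2 .
\]

\subsection{The flux through a fluid column}

Define the distribution
\[
\mu=\pt(uJ)+\pa\Big(e(J)+JP(J)-\frac{u^2}2\Big)-vJ .
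\]
The two inequalities \eqref{ent} say that $\pm\theta_B\mu\le\mathcal D$. So $\mu$ is a measure, of total mass at most $CE_0$.

Since $J_*$ is Lipschitz, the second equation of \eqref{sys} gives
\[
\pt(J_*u)+\pa(J_*P(J))=J_*'P(J)+J_*v .
\]
Subtract this from the definition of $\mu$, and use the identities
\[
e(J)+sP(J)=e(J_*)-(sS-W),\qquad vs=-c_*^2J_*'s-\pa(Y^2/2).
\]
The result is
\begin{equation}\label{mom}
\pt(us)-\pa\Big(\frac{u^2-Y^2}2+sS-W\Big)=J_*'Q+\mu .
\end{equation}

Let $\chi\in C_c^\infty(0,\infty)$ satisfy $0\le\chi\le1$ and $\int|\chi'|\le2$. Set
\begin{gather*}
F(a)=\int\chi^2\Big(\frac{u^2-Y^2}2+sS-W\Big)\rmd t,\qquad K_\chi(a)=\int\chi^2s^2\rmd t,\\
L_\chi=\esssup_a\,\max\Big\{0,\int\chi^2(Y^2-u^2)\rmd t\Big\}.
\end{gather*}
By \eqref{globen}, $F\in L^1(\R)$. By \eqref{mom}, $F'$ is a finite measure, so $F(-\infty)=0$. Multiply \eqref{mom} by $\chi^2$ and integrate in $t$, and then in space from $-\infty$. Using \eqref{globen}, one obtains
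\[
|F(a)|\le CE_0+C\int_{-\infty}^a|J_*'|K_\chi\rmd b\qquad\text{for a.e. }a .
\]
On the other hand, $K_\chi\le C(F+L_\chi)$, since $sS-W$ is comparable to $s^2$. As $K_\chi$ is bounded and $J_*'\in L^1$, Gronwall's inequality gives
\begin{equation}\label{side}
\esssup_aK_\chi(a)\le C(E_0+L_\chi).
\end{equation}

If $\chi$ is supported in a time interval of length one, then $L_\chi\le\|Y\|_{L^\infty}^2\le CE_0$. Letting $\chi$ increase to the indicator function of the interval gives
\begin{equation}\label{unit}
\esssup_a\int_t^{t+1}s^2\rmd t'\le CE_0\qquad\text{for every }t\ge0 .
\end{equation}
In particular, \eqref{K} holds for $T\le2$.

\subsection{Frequencies below the inertial one}

Let $T>2$ and $K=K(T)$. Choose $\chi$ as above, supported in $(0,T)$, equal to $1$ on $[1,T-1]$, and with $\int|\chi''|\le C$. Set $Z=\chi Y$. Integration by parts in $t$ gives
\[
\int\chi^2(Y^2-u^2)\rmd t=\int\big(Z^2-(\pt Z)^2\big)\rmd t-\int\chi\chi''Y^2\rmd t .
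\]
Denote the Fourier transform in $t$ by a hat, and put $\kappa=\sqrt{1-\omega^2}$ for $|\omega|<1$. The frequencies $|\omega|\ge1$ contribute negatively to the first integral on the right. By Plancherel's theorem and \eqref{globen},
\begin{equation}\label{L}
L_\chi\le CE_0+C\sup_a\int_{|\omega|<1}\kappa^2|\hat Z(\omega,a)|^2\rmd\omega .
\end{equation}

Let $q=\widehat{\chi Q}$ and $G=2\chi'u+\chi''Y$. By \eqref{KG}, for each $|\omega|<1$ the function $\hat Z(\omega,\cdot)\in H^1(\R)$ solves the elliptic equation
\begin{equation}\label{ell}
\kappa^2\hat Z-\pa(c_*^2\pa\hat Z)=\pa q+\hat G .
\end{equation}
The terms on the right satisfy, for all $\omega$ and almost all $b$,
\begin{equation}\label{rhs}
\|\hat G(\omega,\cdot)\|_{L^2}^2\le CE_0,\qquad |q(\omega,b)|\le CK,\qquad \int_\R|q(\omega',b)|^2\rmd\omega'\le CA^2K .
\end{equation}
The first bound follows from \eqref{globen}, the second from $|Q|\le Cs^2$, and the third from $|Q|\le CA|s|$ and Plancherel's theorem.

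Fix $a$, and let $\rho(b)=\exp(-\kappa|b-a|/\Lambda)$. Test \eqref{ell} with $\rho\overline{\hat Z}$. Since $c_*|\rho'|\le\kappa\rho$, Young's inequality gives
\[
\int\rho\big(\kappa^2|\hat Z|^2+|\partial_b\hat Z|^2\big)\rmd b\le C\int\rho|q|^2\rmd b+C\kappa^{-2}E_0 .
\]
Moreover, $|\hat Z(\omega,a)|^2\le\int|\partial_b(\rho|\hat Z|^2)|\rmd b$, which is at most $C/\kappa$ times the left side. Therefore
\begin{equation}\label{point}
\kappa^2|\hat Z(\omega,a)|^2\le C\int\kappa e^{-\kappa|b-a|/\Lambda}|q(\omega,b)|^2\rmd b+\frac{CE_0}\kappa .
\end{equation}

The last term is integrable over $|\omega|<1$, with integral $CE_0$. By the second bound in \eqref{rhs}, the first term on the right is at most $CK^2$. If $K\le A^2$, this already gives
\begin{equation}\label{Lfinal}
L_\chi\le CE_0+CA^2K\log(1+K/A^2).
\end{equation}

If $K>A^2$, split the frequencies at $\kappa_0=A/\sqrt K$. The set $\{\kappa<\kappa_0\}$ has measure at most $2\kappa_0^2$, so it contributes at most $C\kappa_0^2K^2=CA^2K$. On the remaining set, use the third bound in \eqref{rhs} together with
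\[
\int_\R\ \sup_{\kappa_0\le\kappa\le1}\kappa e^{-\kappa|b|/\Lambda}\rmd b\le C\big(1+\log(1/\kappa_0)\big).
\]
To see this inequality, note that the supremum is at most $\min\{1,\Lambda/|b|\}$, and that it equals $\kappa_0e^{-\kappa_0|b|/\Lambda}$ for $|b|\ge\Lambda/\kappa_0$. Thus \eqref{Lfinal} holds in this case too.

Now \eqref{side} and \eqref{Lfinal} bound the integral of $s^2$ over $[1,T-1]$, and \eqref{unit} bounds the two remaining unit intervals. This proves Proposition \ref{prop:kato}. \qed

\subsection{Proof of Theorem \ref{thm2}}

Choose $\varepsilon_0=1/(8C_0^2)$. If $K(T)=2C_0E_0$ for some $T$, then \eqref{cond} and the concavity of the logarithm give
\[
A^2\log\big(1+K(T)/A^2\big)\le2C_0\varepsilon_0=\frac1{4C_0}.
\]
Inserting this in \eqref{K} yields $K(T)\le\frac32C_0E_0$, a contradiction. By continuity, $K(T)<2C_0E_0$ for all $T$, which is \eqref{kato}.

Let $T_n\to\infty$, and consider the translates $(Y,s,u)(T_n+t,a)$ on $[0,3]\times\R$. By \eqref{kato}, the translates of $s$, and hence those of $S$, tend to zero in $L^2_{\rm loc}$. The translates of $Y$ are uniformly bounded and uniformly Lipschitz. Any locally uniform limit of them is independent of $a$, and belongs to $L^2(\R)$ at each time by \eqref{globen}. Such a limit vanishes, so the translates of $Y$ tend to zero locally uniformly.

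Next, let $\phi\in C_c^\infty((0,3)\times\R)$. Testing the last equation of \eqref{KG} with $\phi Y$ gives, for the translates,
\[
\iint\phi u^2=\iint\big(\phi Y^2+\phi sS+\pa\phi\,SY-\pt\phi\,uY\big)\longrightarrow0 .
\]
It follows that
\[
\int_{T_n+1}^{T_n+2}\int_{-R-\Lambda}^{R+\Lambda}\eta\rmd a\rmd t\longrightarrow0 .
\]
By \eqref{locen}, $\int_{-R}^R\eta(T_n+2)\rmd a\to0$. Since the sequence $T_n$ was arbitrary, \eqref{conv} follows. \qed

\appendix

\section{Local Properties of the Scheme}

\subsection*{Proof of Lemma \ref{lem:int}}

The estimates are of the type used by Glimm \cite{Glimm} for systems with Riemann invariants. The functions $\zeta_i$ are $C^2$, and
\[
|\zeta_i|+|\partial_J\zeta_i|\le C|\sigma|^3,\qquad |\partial_\sigma\zeta_i|\le C\sigma^2,\qquad |\partial_\sigma^2\zeta_i|\le C|\sigma| .
\]
Let $\alpha'$ and $\beta'$ be the outgoing $1$- and $2$-strengths in a Riemann problem, and let $J_m$ be the middle value of $J$. Then
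\begin{equation}\label{RP}
[w_1]=\alpha'+\zeta_2(\beta',J_m),\qquad [w_2]=\beta'+\zeta_1(\alpha',J_-),\qquad |J_m-J_-|\le C|\alpha'| .
\end{equation}
For small jumps these equations are solved by contraction, and the solution is a Lipschitz function of $[u]$ for fixed $J_\pm$. A source step leaves $J_\pm$ unchanged and adds $h[v^N]$ to $[u]$. This proves the last assertion of the lemma.

Suppose that a $2$-front $\beta$ meets a $1$-front $\alpha$, with the value $J'$ between them. Then
\[
[w_1]=\alpha+\zeta_2(\beta,J_-),\qquad [w_2]=\beta+\zeta_1(\alpha,J'),\qquad |J'-J_-|\le C|\beta| .
\]
Compare this with \eqref{RP}, and use $|\alpha'|\le|\alpha|+d$. One obtains
\[
d\le Cm^2d+C\big(|\alpha||\beta|^3+|\alpha|^3|\beta|\big),
\]
and hence $d\le Cm^2|\alpha\beta|$.

Suppose now that a $2$-front $\alpha$ overtakes a $2$-front $\beta$. Then
\[
[w_1]=\zeta_2(\alpha,J_-)+\zeta_2(\beta,J'),\qquad [w_2]=\alpha+\beta,\qquad |J'-J_-|\le C|\alpha| .
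\]
Here $d=|\alpha'|+|\beta'-\alpha-\beta|$, and \eqref{RP} gives
\[
d\le Cm^2d+C|\alpha||\beta|^3+\big|\zeta_2(\alpha+\beta,J_-)-\zeta_2(\alpha,J_-)-\zeta_2(\beta,J_-)\big| .
\]
By the bound on $\partial_\sigma^2\zeta_2$, the last term is at most $C|\alpha\beta|(|\alpha|+|\beta|)$. The case of two $1$-fronts is symmetric. \qed

\medskip
The next lemma is of a known type, see \cite{AC}. A proof is included for completeness.

\begin{lem}\label{lem:fin}
Suppose that the scheme is defined on $[0,T)$, with $(2B)^{-1}\le J^N\le2B$ and with finitely many cuts. Then only finitely many collisions occur before $T$.
\end{lem}

\begin{proof}
After the last cut and the last source step before $T$, each collision has at most two outgoing fronts. The number of fronts is therefore eventually constant. From then on, each collision produces a $1$-front on the left and a $2$-front on the right. Number the positions of the fronts from left to right, as Lipschitz functions $x_1(t)\le x_2(t)\le\cdots$.

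If there are infinitely many collisions, take a maximal block of indices $i,\dots,j$, with $i<j$, in which every pair of neighbors collides infinitely often. All positions in this block have the same limit as $t\uparrow T$. By maximality, $x_i$ eventually collides only with $x_{i+1}$, so it is eventually a $1$-front. Likewise $x_j$ is eventually a $2$-front. Then $x_j-x_i$ increases at a rate bounded away from zero and cannot tend to zero. This is a contradiction.
\end{proof}

\section{The Adjusted State}

This appendix proves the Corollary. Let $X=L^1\cap L^\infty$, and let $\epsilon$ be the sum of the three norms in the statement. The adjusted state is sought in the form
\[
P(J_*)=P(\bar J)+z,\qquad v_*=\bar v+z' .
\]
With $\gamma=c(\bar J)^{-2}$, the condition $J_*+v_*'=J_0+v_0'$ becomes
\begin{equation}\label{adj}
-z''+\gamma z+\Phi(a,z)=-\varphi-\psi',\qquad \Phi(a,z)=\bar J-P^{-1}(P(\bar J)+z)-\gamma z .
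\end{equation}
For small $z$ one has $|\Phi|\le Cz^2$ and $|\partial_z\Phi|\le C|z|$.

Let $H=\frac12e^{-|a|}$ and $z_0=-H'*\psi$. Then $-z_0''+z_0=-\psi'$ and $z_0'=\psi-H*\psi$, so that $\|z_0\|_X+\|z_0'\|_X\le C\epsilon$. For $z=z_0+z_1$, equation \eqref{adj} reads
\[
-z_1''+\gamma z_1=-\varphi+(1-\gamma)z_0-\Phi(a,z_0+z_1).
\]
By the maximum principle, the Green function of $-\pa^2+\gamma$ is positive and is dominated by that of $-\pa^2+\inf\gamma$. The inverse of $-\pa^2+\gamma$ is therefore bounded on $X$. The contraction principle gives a solution with $\|z_1\|_X\le C\epsilon$. The equation and interpolation then give $\|z_1''\|_X+\|z_1'\|_X\le C\epsilon$.

Consequently
\[
\|z\|_X+\|z'\|_X+\|z''-\psi'\|_X\le C\epsilon,
\]
and $(J_*,0,v_*)$ satisfies \eqref{jet} with $3B$ in place of $B$. The function $Y_0=v_*-v_0=z'-\psi$ has the derivative $Y_0'=J_0-J_*$, and $\|Y_0\|_X+\|Y_0'\|_X\le C\epsilon$. Since $X\subset L^2$, Theorem \ref{thm1} applies when $\epsilon$ is small.

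Finally, suppose that two balanced states with $J_*$ and $1/J_*$ bounded have the same potential vorticity. The difference of their pressures is a bounded solution of $-z''+\tilde\gamma z=0$ with $\inf\tilde\gamma>0$. It vanishes by the maximum principle. \qed

\end{document}
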